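# Crossing-minimal fan-crossing drawings are simple

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klemz, Knorr, Reddy and Schröder proved that a drawing can be made simple, without adding crossings, if the edges crossing any one edge share an endpoint and all arrive from the same side. We remove the side condition. We also describe the structure of all crossing-minimal drawings of this kind. It follows that every graph with a fan-crossing drawing, simple or not, has at most 5n−10 edges and thickness at most three.

## 1. Introduction

Graphs are finite, without loops or parallel edges. In a *drawing*, edges are simple arcs in the plane with no vertex in their interior. Two edges have finitely many common points, each a common endpoint or a proper crossing, and no three edges pass through one crossing. A drawing is *simple* if any two edges have at most one common point, endpoints included.

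A drawing is *fan-crossing* if for every crossed edge e there is a vertex α(e), the *anchor* of e, that is an endpoint of every edge crossing e. It is *fan-planar* if, in addition, these edges, directed away from α(e), cross e from the same side at every crossing. Neither definition assumes simplicity.

### Previous results

- Klemz, Knorr, Reddy and Schröder [8] proved that every fan-planar drawing can be redrawn as a simple fan-planar drawing with no more crossings. Their proof relies on the side condition. They also showed that the usual uncrossing operation can make an edge cross two independent edges.
- Brandenburg [2] showed that some graphs with a simple fan-crossing drawing have no simple fan-planar drawing. So the side condition is a real restriction on the graph.
- A *simple* fan-crossing drawing on n ≥ 3 vertices has at most 5n−10 edges (Ackerman and Keszegh [1]; see also [3, 6]). This is tight [7].
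- Chimani et al. [5] determined the order of the fan-crossing crossing ratio for simple drawings. They note the lack of results on the number of crossings in the non-simple case.
- Cheong, Pfister and Schlipf [4] proved that *strongly* fan-planar graphs have thickness at most three. These form a proper subclass of the fan-planar graphs [3]. Their first open problem asks whether their results extend to fan-planar graphs.

### New results

**Theorem.** Let Γ have the fewest crossings among all fan-crossing drawings of a graph G, simple or not. Then:

1. Γ is simple.
2. The anchors can be chosen, and each edge uv cut into a half at u and a half at v, so that every half at a vertex w is crossed only by edges with anchor w.
3. The edges can be coloured with three colours so that no two edges of the same colour cross.

The same holds if Γ has the fewest crossings among all fan-planar drawings of G.

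**Corollary A.** Every fan-crossing drawing can be redrawn as a simple fan-crossing drawing of the same graph with no more crossings. The new drawing can be taken fan-planar if the given drawing is fan-planar or if the graph is 4-connected.

**Corollary B.** A graph on n ≥ 3 vertices with a fan-crossing drawing, simple or not, has at most 5n−10 edges and thickness at most three.

Corollary A contains the simplification theorem of [8], which we do not use. It also shows that the minimum number of crossings in a fan-crossing drawing does not depend on whether simplicity is required.

The thickness bound is new even for simple fan-planar drawings, and answers the question of [4] for that bound. Unlike [4], we colour crossing-minimal drawings rather than all drawings.

The main work is part 2 of the Theorem (Sections 2–5). It splits the drawing into independent pieces, each consisting of two stars. Within such a piece the classical uncrossing operation is safe (Section 6).

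## 2. Two local moves

Throughout the proof of the Theorem, Γ is crossing-minimal in one of the two classes, and α is any choice of anchors. We write e[p,q] for the subarc of e between p and q.

The crossings cut each edge into *segments*. Two vertices *see* each other if they are joined by an arc whose interior avoids Γ. If two segments of different edges meet at a crossing and end at distinct vertices, then these vertices see each other: follow the corner formed by the two segments.

A redrawing *only deletes crossings* if each of its crossings is an old crossing of the same two edges, with the same direction. Such a redrawing stays in the class. By minimality it cannot actually delete a crossing.

**Lemma 1.**

(a) No segment of an edge has both ends on another edge.

(b) The first crossing on an edge e from its endpoint u is with an edge not containing u. In particular, α(e) ∉ e.

(c) The endpoints of a crossed edge do not see each other.

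*Proof.* Suppose a segment of g has both ends on e. Replace the part of e between these ends by an arc alongside the segment. If both ends are crossings, at most one of them survives. If one end is a vertex, choose the side so that the crossing at the other end disappears. This only deletes crossings and deletes at least one, which proves (a).

Part (b) follows from (a); compare [8, Lemma 1]. For (c), redraw the edge without crossings. ∎

We will constantly use the following consequence:

> (R) If e crosses f, then α(e) ∈ f∖e and α(f) ∈ e∖f. In particular, α(e) ≠ α(f).

Call e *exposed* if some crossing of e is the first crossing from α(e) on the other edge. The next move is a bundle rerouting, similar to those in [2, 3].

**Lemma 2.** Let e = uv be exposed and let a = α(e). Then every crossing of e is the first crossing from a on the other edge. Hence every edge crosses e at most once, and a sees both u and v.

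*Proof.* Let γ be a segment from a to a crossing on e. For every edge f crossing e, delete the part of f from a to just beyond its last crossing with e. Now e is uncrossed, and each such f has a loose end next to e.

A thin strip along γ, together with a thin strip along the side of e at which γ arrives, forms an empty disc with a on its boundary. Through this disc, join a to all loose ends by pairwise non-crossing arcs. An arc crosses e only if its loose end is on the other side of e, and in that case we restore the last crossing of f with e.

This only deletes crossings. So no f had a crossing before its last crossing with e, which is the first assertion. The corners at the first and last crossings of e show that a sees u and v. ∎

Call a crossed edge *free* if only one edge crosses it. By Lemma 1(a), a free edge has exactly one crossing, so the edge it crosses is exposed. A crossed edge that is not free has a unique anchor.

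Call e = uv, with anchor a, *tangled* if au and av are crossed edges with α(au) = v and α(av) = u. By (R), three pairwise crossing edges have distinct anchors, and each of them joins the anchors of the other two. Therefore:

> (T) Three pairwise crossing edges are pairwise adjacent, and all three are tangled.

## 3. Inversions

Let e = uv have anchor a. An *inversion* on e is a pair of crossings p, q such that u, p, q, v occur in this order on e and

- p is a crossing with an edge f = ax with α(f) = v;
- q is a crossing with an edge g = ay with α(g) = u.

We keep this notation for inversions. The vertices a, u, v are distinct, and x ≠ y, x ≠ v, y ≠ u. We call f[p,x] and g[q,y] the *tails*. The definition is symmetric under the *mirror* exchange (u,p,f,x) ↔ (v,q,g,y).

Suppose an edge f′ ≠ e crosses f. Then v ∈ f′. Let f′₀ be the arc of f′ from v to its first crossing with f. The union f ∪ f′₀ is a tree with leaves a, x, v.

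**Lemma 3.** Suppose that no edge other than e crosses both g and e ∪ f′₀. Take the maximal subarc of e through q whose interior avoids the tree f ∪ f′₀, and close it through this tree to a simple closed curve C. Then the tail g[q,y] is a single segment, and C separates u from y.

*Proof.* Since f crosses e, it does not cross g. Thus g ≠ f′, and q is not on the tree. Both p and v are on the tree, so C is well defined. The only vertex that C can contain is v.

The edge g crosses C at q. Let σ be the segment of g that leaves q on the side of C not containing u.

Suppose σ ends at a crossing with an edge h. By Lemma 1(a), h ≠ e. By (R), u ∈ h, so h meets C, and v ∉ h. Also h ≠ f and h ≠ f′. Hence h crosses e, f or f′₀. It cannot cross f, since v ∉ h, and the other two cases contradict the hypothesis. So σ ends at a or at y.

Suppose σ ends at a. Then e is exposed. By Lemma 2, f[a,p] is a segment, and p is the only crossing of f with e. The edge f′ does not cross e, since otherwise f′ = av would be crossed although a sees v. So C leaves p along e[p,v] and along f[p,x]. The arc e[u,p] ∪ f[p,a] meets C only at p, where it touches C without crossing it. Thus a and u are on the same side of C, contrary to the choice of σ.

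Hence σ = g[q,y]. Lemma 1(a) gives y ≠ v, so y ∉ C, and C separates u from y. ∎

Apart from three pairwise crossing edges, the only obstruction to Lemma 3 is a cycle e, f, f′, h, g in which consecutive edges cross. We now exclude such cycles.

## 4. Cycles of five crossing edges

**Lemma 4.** There are no four distinct vertices a, u, v, y such that

- e = uv and g = ay are crossing edges with α(e) = a and α(g) = u, and
- au and vy are crossed edges with α(vy) ∈ {a,u}.

*Proof.* Suppose there are, and let q be a crossing of e and g. We show that g[q,y] is a segment. By symmetry, so is e[q,v]. Then v sees y, contradicting Lemma 1(c).

Since au is crossed, a does not see u. Let the first crossing p on e from u be with f = ax. If α(f) = u, then f is exposed and u sees a. So α(f) = v, and p, q is an inversion.

Let f′ be the first edge crossing f from a. Since e is not exposed, f′ ≠ e. We have v ∈ f′, and a ∉ f′ by Lemma 1(b). The same lemma gives x ≠ u.

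By (T), no edge crosses both e and g. Suppose an edge h crosses both g and f′. Then α(h) ∈ g ∩ f′, so α(h) = y and f′ = vy. Therefore α(f′) ∈ {a,x} ∩ {a,u} = {a}. Now f′ is exposed, so a sees y, although ay is crossed.

Thus no such h exists, and Lemma 3 shows that g[q,y] is a segment. ∎

A *pentagon* consists of five distinct vertices vᵢ and five edges cᵢ = vᵢ₋₁vᵢ₊₁, with indices modulo 5, such that α(cᵢ) = vᵢ and cᵢ crosses cᵢ₊₁. By (R), cᵢ does not cross cᵢ₊₂.

Direct cᵢ from vᵢ₋₁ to vᵢ₊₁. Call cᵢ *inverted* if one of its crossings with cᵢ₊₁ precedes one of its crossings with cᵢ₋₁.

**Lemma 5.** No edge of a pentagon is inverted.

*Proof.* "First" and "last" refer to the chosen directions. Call cᵢ *pure* if only cᵢ₋₁ and cᵢ₊₁ cross it. The reflection i ↦ −i reverses the directions and preserves the notions of pure and inverted. We begin with two facts.

**(P1)** No crossing is both first on cᵢ and last on cᵢ₊₁.

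Otherwise vᵢ₋₁ would see vᵢ₊₂. These are the endpoints of the crossed edge cᵢ₊₃.

**(P2)** Suppose that on cᵢ a crossing p with cᵢ₊₁ precedes a crossing q with cᵢ₋₁. If cᵢ₊₁ is not pure, then q is first on cᵢ₋₁. If cᵢ₋₁ is not pure, then p is last on cᵢ₊₁.

By symmetry it suffices to prove the first assertion for i = 0. Let f′ be an edge outside the pentagon that crosses c₁. Then v₁ ∈ f′ and α(f′) ∈ {v₀,v₂}.

Suppose h crosses both c₄ and f′. Then α(h) ∈ {v₃,v₀} ∩ f′. Since f′ ≠ c₂ = v₁v₃, we get α(h) = v₀, and hence α(f′) = v₂. So h = v₂v₄ = c₃. But c₃ has anchor v₃, a contradiction.

By (T), no edge crosses both c₄ and c₀. Lemma 3, with e = c₀, f = c₁ and g = c₄, now proves (P2).

*Step 1: An inverted edge is not exposed.* Suppose c₀ is exposed and has crossings p, q as in (P2). By Lemma 2, p is first on c₁, and q is last on c₄ and is the only crossing of c₄ with c₀. Every cᵢ has at least two crossings, so p is not last on c₁, and q is not first on c₄.

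By (P2), c₄ is pure. Its first crossing is therefore with c₃, so c₃ is exposed. By Lemma 2, c₂ crosses c₃ only at the last crossing of c₂. In particular, c₃ does not cross the arc of c₂ from v₁ to its first crossing with c₁.

Since c₄ is pure, Lemma 3 applies with e = c₀, f = c₁, g = c₄ and f′ = c₂. It says that q is first on c₄, a contradiction.

*Step 2: If cᵢ is inverted, then each pure edge among cᵢ₋₁ and cᵢ₊₁ is inverted.* If cᵢ₋₁ were pure and not inverted, its last crossing would be with cᵢ. Then cᵢ would be exposed, contrary to Step 1. The case of cᵢ₊₁ is symmetric.

*Step 3: If some edge is inverted, then some edge is pure and inverted.* Let c₀ be inverted, with p, q as in (P2). If c₄ is pure, use Step 2.

Otherwise p is last on c₁ by (P2). So on c₁ a crossing with c₂ precedes p, and c₁ is inverted. By (P1), p is not first on c₀. Now (P2) for i = 1 shows that c₂ is pure, and Step 2 applies again.

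*Step 4: If cᵢ is pure and inverted, then so is cᵢ₋₁.* If the first crossing of cᵢ were with cᵢ₋₁, then cᵢ₋₁ would be exposed. This would be the only crossing of these two edges, and cᵢ would not be inverted.

So the first crossing p of cᵢ is with cᵢ₊₁. By (P1), p is not last on cᵢ₊₁. By (P2), cᵢ₋₁ is pure, and by Step 2 it is inverted.

*Conclusion.* Suppose some edge is inverted. By Steps 3 and 4, all five are pure and inverted. The union of their interiors is connected and avoids the rest of Γ. Hence the five edges contain a tree whose leaves are the five vertices. Thickening this tree gives a disc that meets the rest of Γ at most in these vertices, which lie on its boundary.

Identify the disc with a convex polygon whose corners are the five vertices, and redraw the five edges straight. Then cᵢ can cross only cᵢ₋₁ and cᵢ₊₁, each at most once, and these arrive from vᵢ on the same side. So the new drawing is in our class and has at most five crossings on these edges.

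By minimality, each pair cᵢ, cᵢ₊₁ crosses exactly once in Γ. As c₀ and c₁ are pure and inverted, their crossing is first on c₀ and last on c₁. This contradicts (P1). ∎

**Lemma 6.** Consider an inversion on an edge e that is not tangled. If f′ ≠ e crosses f and g′ ≠ e crosses g, then f′ does not cross g′.

*Proof.* Suppose it does. Let the anchors of e, f, f′, g′, g be a, v, z, t, u. By (R), cyclically consecutive anchors differ, and each of these edges contains the anchors of its two neighbours in the cycle.

*Three distinct anchors.* Then (z,t) is (a,v), (u,a) or (u,v). The pair (au, av) is, respectively, (g′,g), (f,f′) or (f,g). In each case its anchors are (v,u), so e is tangled.

*Four distinct anchors.* Rotate the cycle so that its edges d₁,…,d₅ have anchors A, X, A, Y, Z. Then d₅ = AY crosses d₁ = ZX. Moreover, d₄ = AZ and d₃ = XY are crossed, and α(d₃) = A. This contradicts Lemma 4 for the vertices (Z,A,Y,X).

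*Five distinct anchors.* The five edges form a pentagon in which e is inverted, contradicting Lemma 5. ∎

## 5. Proof of part 2

**Lemma 7.** In every inversion on an edge that is not tangled, f or g is free.

*Proof.* Suppose neither is free. By (T) and Lemma 6, Lemma 3 and its mirror image apply to every inversion on e whose two edges are not free. So both tails of every such inversion are segments.

If e were exposed, g would consist of two segments and would be free. Hence e is not exposed, and no edge crossing e is free. We may therefore choose the inversion so that s = e[p,q] is a segment.

Choose edges f′, g′ ≠ e crossing f and g, respectively. Let C ⊂ e ∪ f ∪ f′ be the curve of Lemma 3, and let C′ ⊂ e ∪ g ∪ g′ be the curve of its mirror image. Since both tails are segments ending at leaves of the respective trees:

- C contains s, continues along e beyond q, and leaves p along f towards a;
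- C′ contains s, continues along e beyond p, and leaves q along g towards a.

*Claim 1: C ∩ C′ = s.*

The edge g does not cross e after q. Such a crossing would also form an inversion with p, and so would be the last crossing of g from a, which is q. Symmetrically, f does not cross e before p.

By (T), f does not cross g, and neither f′ nor g′ crosses e. Since u ∉ f′ and v ∉ g′, the edges f′ and g′ are distinct, f′ does not cross g, and g′ does not cross f. By Lemma 6, f′ does not cross g′. Finally, C contains no vertex except possibly v, and C′ none except possibly u. This proves Claim 1.

*Claim 2: Coming from a, the edges f and g arrive at s from opposite sides.*

Picture s as running from left to right, and suppose both arrive from above. The arc C′∖s leaves p to the left, on the side of C that lies below s. It leaves q upwards, on the side of C that lies above s. By Claim 1 it joins the two sides of C without meeting C, which is impossible. This proves Claim 2.

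In the fan-planar case, Claim 2 is already a contradiction. In the fan-crossing case we redraw two edges:

- The new f follows g from a until just before q, runs alongside s, and follows the tail of f to x.
- The new g follows f from a until just before p, runs along the other side of s, and follows the tail of g to y.

By Claim 2, the crossings p and q disappear. No crossing point is added. It remains to check that the new drawing is fan-crossing.

All edges crossing the new f contain u, and all edges crossing the new g contain v. Every edge anchored at a can keep its anchor. The only other edges affected are those that crossed g and have anchor y, and those that crossed f and have anchor x.

By symmetry, consider an edge h that crossed g and has anchor y. Then u ∈ h and v ∉ h, and h is none of e, f, f′. By (T), (R) and Lemma 6, respectively, h crosses none of e, f, f′. So h lies on the side of C containing u.

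Let m ≠ g cross h in Γ. Then y ∈ m. Since y ∉ {a,x,u,v}, the edge m is neither e nor f. By Lemma 6, m does not cross f, so m ≠ f′. Nor does m cross e, since that would give m = ay = g.

The arc of m from y to h meets C, because C separates y from u. Hence m crosses f′ and contains α(f′) ∈ {a,x}. It follows that m = xy.

In the new drawing, h is thus crossed only by f = ax and possibly by xy, so x is an anchor for h. The new drawing is fan-crossing and has fewer crossings than Γ, a contradiction. ∎

**Lemma 8.** No edge is tangled.

*Proof.* Let e = uv be tangled, with anchor a. By Lemma 1(c), a sees neither u nor v.

Let f = ax be the first edge crossing e from u. Then x ≠ u by Lemma 1(b). Also α(f) = v, since otherwise f would be exposed and u would see a.

Let f′ be the first edge crossing f from a. It contains v. Its anchor is x, since otherwise f′ would be exposed and a would see v.

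So the crossings with f′ and e form an inversion on f. The edge f is not exposed, because v does not see a. Hence neither f′ nor e is free. Finally, f is not tangled, because α(av) = u ≠ x. This contradicts Lemma 7. ∎

By Lemmas 7 and 8, on every edge uv all crossings with non-free edges anchored at u come before all crossings with non-free edges anchored at v. Cut uv at an interior non-crossing point between these two groups.

A free edge has one crossing, which lies on a half at some vertex w. Choose w as its anchor. This proves part 2. Lemmas 1 and 2 remain available, since they hold for every choice of anchors.

## 6. Proof of parts 1 and 3

Give the half at u of a crossed edge e the *type* {u, α(e)}. The two halves of an edge have different types. By part 2, if edges with anchors a and u cross, then the two halves containing the crossing both have type {a,u}.

A *system* is a maximal set of crossed halves connected through crossings. A system of type {a,u} consists of

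- *red* halves at a, which belong to edges anchored at u, and
- *blue* halves at u, which belong to edges anchored at a.

Each crossing on these halves is between a red and a blue half of the system. Direct the halves away from a and u. If Γ is fan-planar, all crossings on one half have the same sign, that is, the same orientation of the pair (red direction, blue direction). In that case all crossings in the system have the same sign.

### Simplicity

Suppose two edges e, g have at least two common points. Then they cross. Write e = uv, with α(e) = a and α(g) = u. All crossings between e and g lie on the blue half of e and the red half of g in one system.

If e and g are adjacent, then g = av by (R). In this case their halves at v are uncrossed. Indeed, the first crossing from v on either of these halves would be with an exposed edge anchored at v. Then v would see a or u, contrary to Lemma 1(c). So in this case we may extend the blue half of e and the red half of g all the way to v.

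In either case, a red curve and a blue curve have two common points. Choose two that are consecutive along the red curve. Exchange the subarcs between them, and pull the curves apart at whichever of the two points were crossings. This removes at least one crossing. Every other crossing on an exchanged subarc now has both branches of the same colour.

Remove these monochromatic crossings one at a time:

- At a crossing of two curves of the same colour, exchange their initial parts and pull them apart. This is possible because they start at the same vertex.
- At a self-crossing, delete the loop.

Each step reduces the number of crossings and keeps the endpoints of every curve. At the end, every crossing in the system is an original red–blue crossing with its original sign. Nothing outside the system has changed.

Red curves still cross only edges at u, and blue curves only edges at a, so all anchors remain valid. If Γ was fan-planar, the crossings on each half have the same sign as before, so the new drawing is fan-planar. This contradicts minimality and proves part 1.

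### Three colours

Consider a system S of type {a,u}. The first crossing of a red half is with a blue half b, whose edge is therefore exposed. By Lemma 2, the first crossing of b is also first on its red half. Following the corner at this crossing gives an arc γ_S from a to u whose interior avoids Γ. Different systems use different segments and different crossings, so these arcs can be chosen with disjoint interiors.

Let K be a maximal set of crossed edges connected through crossings. The arcs γ_S of the systems in K form a loopless plane multigraph H. The union of the interiors of the edges of K is connected and avoids H, so it lies in one face of H. Every vertex of H is an endpoint of an edge of K, and so lies on the boundary of this face. Thus H is outerplanar and has a proper 3-colouring.

Give each edge of K the colour of its anchor. The anchors of two crossing edges are adjacent in H, so the two edges receive different colours. Do this for every K, and colour the uncrossed edges arbitrarily. This proves part 3 and completes the proof of the Theorem. ∎

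## 7. Proof of the corollaries

*Corollary A.* Replace the given drawing by a crossing-minimal drawing in its class and apply part 1. It remains to show that every simple fan-crossing drawing of a 4-connected graph is fan-planar.

Suppose f = ax and g = ay cross e = uv from opposite sides, at p and q. By simplicity, x, y ∉ {a,u,v}, and

D = f[a,p] ∪ e[p,q] ∪ g[q,a]

is a simple closed curve. The arcs f[p,x] and g[q,y] leave D on opposite sides and do not meet it again, so D separates x from y. Every edge meeting D contains a, u or v. Hence {a,u,v} separates x from y in the graph, contrary to 4-connectivity. ∎

*Corollary B.* By part 1, the graph has a simple fan-crossing drawing. Theorem 1.1 of [1] states that a simple drawing on n ≥ 3 vertices has at most 5n−10 edges if any two edges crossing a common edge share an endpoint. This gives the edge bound. Part 3 partitions the edges into three planar subgraphs. ∎

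**Scope.** By Brandenburg's examples [2], Corollary A cannot promise a fan-planar drawing for every graph with a fan-crossing drawing. We do not treat non-simple drawings in which an edge is crossed by the three edges of a triangle. Such drawings are not fan-crossing, although they may have no edge crossed by two independent edges.
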